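\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title[Optimal regularity by the maximum principle]{A maximum principle proof of optimal regularity\\ for fully nonlinear free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $W^{2,n}$ solutions of
$$
\left\{
\begin{array}{ll}
F(D^2u)=1 & \text{a.e. in }B_1 \cap \Omega\\
|D^2 u| \leq K & \text{a.e. in }B_1\setminus\Omega ,
\end{array}
\right.
$$
with $F$ uniformly elliptic and either convex or concave. Figalli and Shahgholian proved that such solutions are locally $C^{1,1}$, with bounds independent of $\Omega$.

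We give a short and elementary proof of their theorem. It consists of one maximum principle argument on triples of collinear points, and it uses no iteration and no elliptic regularity theory.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background}
In problems of obstacle type, the blow-up analysis of the free boundary starts from a bound on the second derivatives of the solution. This bound is delicate when the solution has no sign. For the model equation $\Delta u=f\chi_{\{u\neq0\}}$ it was first obtained through monotonicity formulas \cite{CKS,Sh}. Andersson, Lindgren and Shahgholian \cite{ALS} then reached Dini continuous $f$, by combining BMO estimates with projections onto harmonic polynomials.

The fully nonlinear case was settled by Figalli and Shahgholian \cite{FS}. They approximate $D^2u$ by a constant matrix at each dyadic scale, and show that the density of the set where the equation fails decays geometrically as long as this matrix is large. Their argument rests on the Evans--Krylov theorem, on Caffarelli's $C^{1,\alpha}$, $W^{2,p}$ and pointwise $C^{2,\alpha}$ estimates \cite{Ca}, and on the BMO estimate of Caffarelli and Huang \cite{CH}. The extension by Indrei and Minne \cite{IM} follows the same scheme, and we know of no other proof in the fully nonlinear setting.

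The proof below needs none of these results. We show directly that, for $F$ convex, $u$ becomes convex after adding a multiple of $(1-|x|^2)^{-3}$. For $C^2$ solutions this takes only calculus. For $W^{2,n}$ solutions we also use two classical facts on second order conditions at a minimum point, neither of which involves an equation.

The method descends from Korevaar's concavity maximum principle \cite{Ko}; see also the convex envelope argument of Alvarez, Lasry and Lions \cite{ALL}. The use of a concave penalty to exploit ellipticity, and of three points to prove semiconcavity, is found in Ishii and Lions \cite{IL}. The closest work in technique is that of Hung, Liu and Trudinger \cite{HLT}, on Hessian estimates for $C^2$ solutions of the $\sigma_2$ and Monge--Amp\`ere equations. They use collinear triples and a logarithmic profile, and the variations we need (sliding each point separately, and translating all three) appear in their paper. The regularization by inf- and sup-convolutions is standard \cite{J,CIL}.

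We add two things to these ideas. The first is the observation that the inequalities at an extremal triple force the equation to hold at the middle point, and compensate for its failure at the endpoints (see \eqref{eq:middle} and \eqref{eq:ends}). The second is a penalty which localizes the argument without any gradient bound.

\subsection{Setting of the problem}
Let $K>0$, let $\Omega\subset\R^n$ be open, and let $u\in W^{2,n}(B_1)$ satisfy
\begin{equation}
\label{eq:problem}
\left\{
\begin{array}{ll}
F(D^2u)=1 & \text{a.e. in }B_1 \cap \Omega\\
|D^2 u| \leq K & \text{a.e. in }B_1\setminus\Omega .
\end{array}
\right.
\end{equation}
By the Sobolev embedding, $u$ is continuous on $\overline B_1$. All matrices are symmetric, $|X|$ denotes the operator norm, and $X_{ee}:=\langle Xe,e\rangle$. The hypotheses on $F$ are those of \cite{FS}:
\begin{enumerate}
\item[(H0)] $F(0)=0$.
\item[(H1)] There are $\lambda_0,\lambda_1>0$ such that, for all $X$ and all $N\geq0$,
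$$
\lambda_0\tr N\leq F(X+N)-F(X)\leq\lambda_1\tr N .
$$
\item[(H2)] $F$ is convex or concave.
\end{enumerate}
Condition (H1) is equivalent to its formulation with the Pucci operators in \cite{FS}.

\subsection{Main result}
We prove the main theorem of \cite{FS}, with the dependence of the bound on the data made explicit.

\begin{theorem}[Interior $C^{1,1}$ regularity]
\label{thm:main}
Assume (H0)--(H2), and let $u\in W^{2,n}(B_1)$ solve \eqref{eq:problem}. Then $u\in C^{1,1}(B_{1/2})$ and
$$
|D^2u|\leq C\bigl(1+K+\|u\|_{L^\infty(B_1)}\bigr)\qquad\text{a.e. in }B_{1/2},
$$
where $C$ depends only on $n$, $\lambda_0$ and $\lambda_1$.
\end{theorem}

\begin{remark}
The dependence on the size of $u$ is implicit in the universal constant of \cite{FS}. It cannot be removed: for $n\geq2$, the functions $|x|^2/(2n)+Rx_1x_2$ solve $\Delta u=1$ for every $R$. We also note that the openness of $\Omega$ is never used below.
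\end{remark}

The rest of the paper is the proof of Theorem~\ref{thm:main}. Section~\ref{sect:prelim} introduces the three-point function and derives four inequalities from a negative minimum. Section~\ref{sect:proof} shows that these are incompatible with \eqref{eq:problem}. For the application of the theorem to the regularity of $\partial\Omega$ under further assumptions, which we do not revisit, see \cite{FS}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Technical preliminaries}\label{sect:prelim}
From now on $C$ denotes positive constants depending only on $n,\lambda_0,\lambda_1$.

Let $L:=1+K+\|u\|_{L^\infty(B_1)}$. We replace $u$ by $\pm u/L$ and $F$ by $X\mapsto\pm F(\pm LX)/L$, with the upper signs if $F$ is convex and the lower signs otherwise. This preserves (H0) and (H1). We may thus assume that $F$ is convex, that $|u|\leq1$, and that for a constant $\kappa\in[-1,1]$
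\begin{equation}
\label{eq:A}
D^2u\in\A:=\{X: F(X)=\kappa\}\cup\{X:|X|\leq1\}\qquad\text{a.e. in }B_1 .
\end{equation}
We have to prove that $|D^2u|\leq C$ a.e. in $B_{1/2}$.

By (H1), $F$ is $n\lambda_1$-Lipschitz. Hence $\A$ is closed and $|F|\leq C$ on $\A$. Moreover, for $\mu\geq0$,
\begin{equation}
\label{eq:onesided}
X\in\A\ \text{ and }\ \bigl(X\geq-\mu\Id\ \text{ or }\ X\leq\mu\Id\bigr)\quad\Longrightarrow\quad|X|\leq C(1+\mu).
\end{equation}
Indeed, in the first case $\lambda_0|X+\mu\Id|\leq F(X)-F(-\mu\Id)\leq C(1+\mu)$, and the second is symmetric. So it suffices to bound $D^2u$ from below.

Fix a unit vector $e$. To $\xi=(z,a,b)\in\R^n\times(0,\infty)^2$ we associate
$$
x:=z-ae,\qquad y:=z+be,\qquad s:=\frac b{a+b},\qquad t:=\frac a{a+b},
$$
so that $z=sx+ty$. On the bounded open set $T:=\{\xi: x,y\in B_1\}$ define
$$
J[f](\xi):=sf(x)+tf(y)-f(z).
$$
Thus $f$ is convex in the direction $e$ if and only if $J[f]\geq0$. We shall compare $J[u]$ with
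$$
Q:=J[\phi],\qquad\text{where }\ \phi:=\eta^{-3},\quad\eta(p):=1-|p|^2 .
$$
Denoting derivatives by subscripts, we have
\begin{equation}
\label{eq:phi}
\phi_{ee}(p)=6\eta^{-4}+48(p\cdot e)^2\eta^{-5}\geq6\qquad\text{in }B_1 .
\end{equation}

The first lemma contains all that we need to know about $Q$.

\begin{lemma}
\label{lem:barrier}
Let $\delta:=\min\{\eta(x),\eta(y)\}$. Then in $T$ we have $Q_a,Q_b>0$,
$$
Q\geq\frac{ab}{108\,\delta^2},\qquad\text{and}\qquad|D_z^2Q|\leq C\,(Q_a^2+Q_b^2).
$$
\end{lemma}

\begin{proof}
By Taylor's formula at $z$,
\begin{equation}
\label{eq:green}
Q=\int_{-a}^b\min\{s(a+r),\,t(b-r)\}\,\phi_{ee}(z+re)\,dr .
\end{equation}
The kernel is at least $st$ times the distance from $r$ to $\{-a,b\}$. Set $\ell:=\delta(a+b)/2$, so that $\ell\leq(a+b)/2$ and $\ell\leq\delta$. Since $|\nabla\eta|\leq2$, we have $\eta\leq3\delta$ within distance $\ell$ of an endpoint where $\eta=\delta$. Integrating only over this part of the segment gives
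$$
Q\geq st\,\frac{\ell^2}2\,\frac6{(3\delta)^4}=\frac{ab}{108\,\delta^2}.
$$

Next, by \eqref{eq:phi},
$$
|D^2\phi_{ee}|\leq C\bigl(\eta^{-6}+(p\cdot e)^2\eta^{-7}\bigr)\leq C\eta^{-2}\phi_{ee},
$$
and $\eta\geq\delta$ on $[x,y]$ because $\eta$ is concave. Differentiating \eqref{eq:green} twice in $z$ we get
\begin{equation}
\label{eq:D2Q}
|D_z^2Q|\leq C\frac Q{\delta^2}\leq C\frac{Q^2}{ab}.
\end{equation}

Finally, let $\beta:=(\phi(y)-\phi(x))/(a+b)$. Then $Q_a=s(\beta-\phi_e(x))$, while the convexity of $\phi$ gives
$$
Q=\phi(x)+a\beta-\phi(z)\leq a\bigl(\beta-\phi_e(x)\bigr).
$$
Hence $Q_a\geq sQ/a>0$, and by symmetry $Q_b\geq tQ/b>0$. If $a\leq b$ then $s\geq1/2$, so $Q_a^2\geq Q^2/(4ab)$. If $b\leq a$ the same bound holds for $Q_b^2$. We conclude by \eqref{eq:D2Q}.
\end{proof}

Since $u$ need not be $C^2$, we recall two classical facts. Here ``twice differentiable'' means having a second order Taylor expansion.

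\begin{enumerate}
\item[(A)] (Alexandrov, Jensen.) A locally semiconcave function $\Psi$ is twice differentiable a.e. If $\Psi$ has a local minimum at $\xi$, then there are points of twice differentiability $\xi_k\to\xi$, outside any prescribed null set, with $\nabla\Psi(\xi_k)\to0$ and $D^2\Psi(\xi_k)\geq-o(1)\Id$.
\item[(B)] (Bony, Lions.) If a $W^{2,n}$ function $w$ on an open subset of $\R^n$ has a strict local minimum, then $\{D^2w\geq0\}$ has positive measure.
\end{enumerate}
Fact (A) is \cite[Theorem A.2 and Lemma A.3]{CIL}, applied to $-\Psi-|\cdot-\xi|^4$. For (B) see \cite{B,L}. It is also immediate from Alexandrov's inequality on a ball \cite[Lemma 9.2]{GT},
$$
\Bigl(\min_{\partial B_r}w-\min_{\overline B_r}w\Bigr)^n\leq Cr^n\int_{B_r}\det\bigl((D^2w)_+\bigr),
$$
which extends from smooth functions to $W^{2,n}$ by density.

We now write down the second order conditions at a negative minimum of the three-point function. The matrices $X,Y,Z$ below play the role of the Hessians of $u$ at $x,y,z$.

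\begin{lemma}
\label{lem:minimum}
Let $M>0$, and suppose that
$$
\Phi:=J[u]+\log(1+MQ)
$$
is negative somewhere in $T$. Then there are $\xi\in T$, $m\geq M/8$ and $X,Y,Z\in\A$ such that the matrices
$$
\hat X:=X+mD^2\phi(x),\qquad\hat Y:=Y+mD^2\phi(y),\qquad\hat Z:=Z+mD^2\phi(z)
$$
satisfy, at $\xi$,
\begin{equation}
\label{eq:four}
s\hat X_{ee}\geq m^2Q_a^2,\qquad t\hat Y_{ee}\geq m^2Q_b^2,\qquad\hat Z_{ee}\leq0,\qquad s\hat X+t\hat Y-\hat Z\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: compactness.} Let $\theta:=-\frac12\inf_T\Phi\in(0,1]$ and $E:=\{\Phi\leq-\theta\}$. Since $Q>0$ and $|J[u]|\leq2$,
\begin{equation}
\label{eq:E}
J[u]\leq-\theta\qquad\text{and}\qquad1+MQ\leq\exp(2)<8\qquad\text{on }E .
\end{equation}
By the uniform continuity of $u$, the quantity $J[u]=s(u(x)-u(z))+t(u(y)-u(z))$ tends to $0$ uniformly as $a\to0$ (note that either $b\leq\sqrt a$ or $t\leq\sqrt a$), and likewise as $b\to0$. Hence $a$ and $b$ are bounded away from zero on $E$. By \eqref{eq:E} and Lemma~\ref{lem:barrier}, so is $\delta$. Thus $E$ is a compact subset of $T$.

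\smallskip
\emph{Step 2: the case $u\in C^2(B_1)$.} Let $\xi\in E$ be a minimum point of $\Phi$, and set $m:=M/(1+MQ(\xi))$. By \eqref{eq:E}, $m\geq M/8$. For $W:=J[u]+mQ$, the conditions $\nabla\Phi(\xi)=0$ and $D^2\Phi(\xi)\geq0$ read
\begin{equation}
\label{eq:W}
\nabla W=0,\qquad D^2W\geq m^2\,\nabla Q\otimes\nabla Q\qquad\text{at }\xi .
\end{equation}
On the other hand, with $\nu:=(e,1,-1)$, every function of the form $W=sf(x)+tf(y)-g(z)$ satisfies
\begin{equation}
\label{eq:identities}
\begin{aligned}
W_{aa}+\frac{2W_a}{a+b}&=sf_{ee}(x),&\qquad W_{bb}+\frac{2W_b}{a+b}&=tf_{ee}(y),\\
W_{\nu\nu}&=-g_{ee}(z),& D_z^2W&=sD^2f(x)+tD^2f(y)-D^2g(z).
\end{aligned}
\end{equation}
The first two identities follow by differentiating
$$
(a+b)W=bf(z-ae)+af(z+be)-(a+b)g(z)
$$
twice in $a$ or in $b$. The third holds because, in the direction $\nu$, the points $x,y$ are fixed and $s,t$ are affine. The fourth is clear. Taking $f=g=u+m\phi$ and using \eqref{eq:W}, we obtain \eqref{eq:four} with $X,Y,Z$ the Hessians of $u$ at $x,y,z$. These belong to $\A$, because $\A$ is closed.

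\smallskip
\emph{Step 3: the general case.} For $\e>0$ and $p\in\overline B_1$ let
$$
u^-(p):=\min_{q\in\overline B_1}\Bigl\{u(q)+\frac{|p-q|^2}\e\Bigr\},\qquad
u^+(p):=\max_{q\in\overline B_1}\Bigl\{u(q)-\frac{|p-q|^2}\e\Bigr\}.
$$
The optimal points satisfy $|p-q|\leq\sqrt{2\e}$, so $u^\pm\to u$ uniformly as $\e\to0$. The functions $u^-$ and $-u^+$ are semiconcave, with Hessians at most $(2/\e)\Id$.

Suppose that $|p|<1-\sqrt{2\e}$ and that $u^-$ is twice differentiable at $p$. We claim that
\begin{equation}
\label{eq:above}
D^2u^-(p)\leq X\qquad\text{for some }X\in\A .
\end{equation}
Indeed, if $q$ is optimal for $p$, then $q\in B_1$ and $u(q+h)-u(q)\geq u^-(p+h)-u^-(p)$ for small $h$. So, for every $\gamma>0$, the function
$$
h\mapsto u(q+h)-\nabla u^-(p)\cdot h-\tfrac12\bigl\langle(D^2u^-(p)-\gamma\Id)h,h\bigr\rangle
$$
has a strict local minimum at $0$. By (B) and \eqref{eq:A} there is $X_\gamma\in\A$ with $X_\gamma\geq D^2u^-(p)-\gamma\Id$. By \eqref{eq:onesided}, $X_\gamma$ has a limit point as $\gamma\to0$, and \eqref{eq:above} follows. In the same way, if $u^+$ is twice differentiable at $p$, then $D^2u^+(p)\geq Z$ for some $Z\in\A$.

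Now consider
$$
\Phi_\e:=su^-(x)+tu^-(y)-u^+(z)+\log(1+MQ).
$$
This function is locally semiconcave in $T$, being an infimum of smooth functions with locally uniformly bounded Hessians. Also, $\Phi_\e\to\Phi$ uniformly. By Step 1 we can fix $\e$ so small that $\Phi_\e$ attains its minimum over $T$ at a point $\xi\in E$, and that $|x|,|y|,|z|<1-\sqrt{2\e}$ there. Let $\xi_k\to\xi$ be given by (A). Discarding a null set of triples (by (A) and Fubini's theorem), we may assume that $u^-$ is twice differentiable at $x_k,y_k$, and $u^+$ at $z_k$.

We repeat Step 2 at $\xi_k$, with
$$
m_k:=\frac M{1+MQ(\xi_k)},\qquad f:=u^-+m_k\phi,\qquad g:=u^++m_k\phi .
$$
The identities \eqref{eq:identities} involve only second order Taylor expansions, so they hold at $\xi_k$, while \eqref{eq:W} holds up to $o(1)$. Hence \eqref{eq:four} holds at $\xi_k$ up to $o(1)$, with $m_k$, $D^2u^-(x_k)$, $D^2u^-(y_k)$, $D^2u^+(z_k)$ in place of $m,X,Y,Z$. The matrices $D^2u^-(x_k)$, $D^2u^-(y_k)$, $-D^2u^+(z_k)$ are bounded above by $(2/\e)\Id$. By the last inequality in \eqref{eq:four} they are then also bounded below, uniformly in $k$.

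For large $k$, use the claim to choose $X_k,Y_k,Z_k\in\A$ with
$$
X_k\geq D^2u^-(x_k),\qquad Y_k\geq D^2u^-(y_k),\qquad Z_k\leq D^2u^+(z_k).
$$
By \eqref{eq:onesided} these matrices are bounded, so along a subsequence they converge to some $X,Y,Z\in\A$. The inequalities \eqref{eq:four} are preserved when the first two matrices increase and the third decreases. Since $m_k\to m:=M/(1+MQ(\xi))\geq M/8$, the lemma follows by letting $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sect:proof}
We claim that $\Phi\geq0$ in $T$ if $M\geq8$ is large enough, depending only on $n,\lambda_0,\lambda_1$.

Suppose that $\Phi$ takes a negative value, and let $\xi,m,X,Y,Z$ be as in Lemma~\ref{lem:minimum}. Then $m\geq M/8\geq1$, and by \eqref{eq:four} and Lemma~\ref{lem:barrier}
\begin{equation}
\label{eq:sigma}
\sigma:=s\hat X_{ee}+t\hat Y_{ee}\geq m^2(Q_a^2+Q_b^2)>0,\qquad m|D_z^2Q|\leq\frac Cm\,\sigma .
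\end{equation}

At the middle point, \eqref{eq:four} and \eqref{eq:phi} give $Z_{ee}\leq-6m<-1$. Since $Z\in\A$, this forces
\begin{equation}
\label{eq:middle}
F(Z)=\kappa .
\end{equation}

At the endpoints the equation may fail, but we always have
\begin{equation}
\label{eq:ends}
F(X)\leq\kappa+\frac Cm\hat X_{ee},\qquad F(Y)\leq\kappa+\frac Cm\hat Y_{ee}.
\end{equation}
To check this for $X$ (the argument for $Y$ is the same), consider the two parts of $\A$.
\begin{enumerate}
\item[(i)] If $F(X)=\kappa$, it suffices to note that $\hat X_{ee}\geq0$ by \eqref{eq:four}.
\item[(ii)] If $|X|\leq1$, then $F(X)-\kappa\leq C$, while $\hat X_{ee}\geq6m-1\geq m$ by \eqref{eq:phi}.
\end{enumerate}

Set $N:=s\hat X+t\hat Y-\hat Z$, so that $sX+tY=Z+N-mD_z^2Q$. By \eqref{eq:four} we have $N\geq0$ and $\tr N\geq N_{ee}\geq\sigma$. Therefore (H1), \eqref{eq:sigma} and \eqref{eq:middle} yield
$$
F(sX+tY)\geq F(Z)+\lambda_0\tr N-Cm|D_z^2Q|\geq\kappa+\lambda_0\sigma-\frac Cm\,\sigma .
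$$
On the other hand, by the convexity of $F$ and \eqref{eq:ends},
$$
F(sX+tY)\leq sF(X)+tF(Y)\leq\kappa+\frac Cm\,\sigma .
$$
Since $\sigma>0$, these two inequalities give $M\leq8m\leq C$. The claim thus holds for any larger $M$, and we fix such a value.

Because $\log(1+MQ)\leq MQ$, we obtain $J[u+M\phi]\geq\Phi\geq0$ in $T$. As $M$ does not depend on $e$, the function $u+M\phi$ is convex in $B_1$. In particular
$$
D^2u\geq-MD^2\phi\geq-C\Id\qquad\text{a.e. in }B_{1/2}.
$$
By \eqref{eq:A} and \eqref{eq:onesided}, $|D^2u|\leq C$ a.e. in $B_{1/2}$, and so $u\in C^{1,1}(B_{1/2})$. Undoing the normalization multiplies this bound by $L=1+K+\|u\|_{L^\infty(B_1)}$, which proves the theorem. \qed

\end{document}
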